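# A linear-algebra proof of Arveson's classification of operator systems in matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson classified the reduced operator systems on finite-dimensional Hilbert spaces by means of the noncommutative Choquet boundary. We prove the full classification by comparing the largest eigenvalues of three Hermitian matrices. The proof uses only the spectral theorem, Schur's lemma and the block structure of finite-dimensional C\*-algebras. No completely positive map is extended, dilated or iterated.

## 1. Introduction

### The theorem

Let $Z$ be a complex vector space of finite dimension $d$, with a conjugate-linear involution and a distinguished nonzero self-adjoint element $1$. A *pencil* is a linear map $\Gamma:Z\to M_n$ that preserves the involution and the unit. We apply pencils entrywise to matrices in $M_p(Z)=M_p\otimes Z$. A pencil is *irreducible* if its range has no nontrivial invariant subspace. For two pencils we write

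- $\Gamma\cong\Omega$ if there is a unitary $U$ with $\Omega(z)=U\Gamma(z)U^*$ for all $z\in Z$;
- $\Gamma\sim\Omega$ if $\|\Gamma(x)\|=\|\Omega(x)\|$ for all $p$ and all $x\in M_p(Z)$.

A *family* is a finite sequence $\Gamma=(\Gamma_1,\dots,\Gamma_N)$ of irreducible pencils $\Gamma_k:Z\to M_{n_k}$. We also write $\Gamma$ for their direct sum, and put $S_\Gamma=\Gamma(Z)$. The member $\Gamma_k$ *peaks* if there are $p$ and $h\in M_p(Z)$ with

$$\|\Gamma_k(h)\|>\max_{i\ne k}\|\Gamma_i(h)\|. \tag{1}$$

An empty maximum is $0$. A family is *admissible* if $\bigcap_k\ker\Gamma_k=0$ and every member peaks. These are Arveson's conditions of irreducibility, faithfulness and strong separation.

Families $\Gamma$ and $\Omega$ are *equivalent* if there are a bijection $\sigma$ between their index sets and a unital $*$-preserving linear bijection $\theta:Z\to Z$ such that $\Gamma_k\cong\Omega_{\sigma(k)}\circ\theta$ for all $k$.

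An *isomorphism* of operator systems is a unital completely positive bijection with completely positive inverse. It preserves adjoints and all matrix norms, since $\|y\|\le t$ if and only if $\left(\begin{smallmatrix}t&y\\y^*&t\end{smallmatrix}\right)\ge0$.

Call an ideal of $C^*(S)$ *negligible* if the quotient map is completely isometric on $S$. The system $S$ is *reduced* if no nonzero ideal is negligible. Arveson phrases this as the vanishing of the *boundary ideal*, the largest negligible ideal. We do not assume that a largest one exists; Corollary 5 proves it.

**Theorem 1** (Arveson [4, Theorems 1.2 and 1.3]).

**(A)** *If $\Gamma$ is admissible, then $S_\Gamma$ is a reduced operator system of dimension $d$, and $C^*(S_\Gamma)=M_{n_1}\oplus\dots\oplus M_{n_N}$. In particular, the center of $C^*(S_\Gamma)$ is $\mathbb C^N$.*

**(B)** *Every reduced operator system $S$ of dimension $d$ with $C^*(S)\cong M_{n_1}\oplus\dots\oplus M_{n_N}$ is isomorphic to $S_\Gamma$ for an admissible family of pencils $\Gamma_k:Z\to M_{n_k}$.*

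**(C)** *For admissible $\Gamma$ and $\Omega$, the systems $S_\Gamma$ and $S_\Omega$ are isomorphic if and only if $\Gamma$ and $\Omega$ are equivalent.*

### Previous proofs

The difficulty lies in (C). There are three established approaches.

*General boundary theory.* Arveson's proof uses the existence of sufficiently many boundary representations [3], a characterization of them by peaking [5], and the implementation theorem of [1]. One can instead use the C\*-envelope, obtained from injective envelopes by Hamana [13] or from maximal dilations by Dritschel and McCullough [9]. Davidson and Passer [8] use boundary theory to extend the uniqueness statement to infinite dimensions.

*Extension and the boundary theorem.* The case $N=1$ follows from Arveson's boundary theorem [2]. Simpler proofs of that theorem were given by Davidson [7], by Farenick [11] for matrices, and by Hasegawa and Ueda [14]. This is the shortest earlier route that I know. One extends the isomorphism and its inverse by Arveson's extension theorem, and shows that the composite is the identity. In [14] this step averages the powers of the composite to an idempotent, puts the Choi–Effros product on its range, and uses multiplicative domains. The Schwarz inequality then makes the extensions multiplicative. Ueda [18] gives a recent account of the roles of the extension and boundary theorems.

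*Free spectrahedra.* The counterpart of (C) for linear matrix inequalities is the Gleichstellensatz of Helton, Klep and McCullough [15], extended by Zalar [20]. Kriel [16] gave two more elementary proofs of it. One uses determinantal hypersurfaces (see also [19]). The other uses a spanning theorem for absolute extreme points of matrix convex sets.

### What is new

The contribution is a proof of Theorem 1, for every $N$, that needs none of these tools. Its model is the fact that real vectors with $a\cdot a=a\cdot b=b\cdot b$ are equal. For tuples of Hermitian matrices we replace the dot product by

$$\lambda(A,B)=\lambda_{\max}\Big(\sum_j \overline{B_j}\otimes A_j\Big).$$

An isomorphism of operator systems preserves $\lambda$ in each variable, and the equalities $\lambda(A,A)=\lambda(A,B)=\lambda(B,B)$ produce an intertwiner. To reach a prescribed summand $\Gamma_k$, we use a tuple consisting of a peaking matrix and a small multiple of a basis.

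The linear algebra has known antecedents. Lemma 2 is a standard noncommutative Perron–Frobenius argument; see Gross [12] and Evans and Høegh-Krohn [10]. Lemma 3 is a self-adjoint version of the mixed transfer operator lemma behind the fundamental theorem of matrix product states, surveyed in [6]. It can also be viewed as an equality case of Haagerup's Cauchy–Schwarz inequality; see Pisier [17] for that inequality and for the symmetry of such tensor sums. Both lemmas are proved below. To my knowledge, their use for this classification, and the localization in Proposition 4, are new.

Sections 2–4 contain the whole proof. Section 5 recovers other results of [4] and is not needed for Theorem 1.

## 2. Three equal eigenvalues give an intertwiner

A *tuple* is a finite sequence of Hermitian matrices of one size. Tuples that occur together have the same length, but their matrix sizes may differ. For tuples $A$ in $M_a$ and $B$ in $M_b$, define an operator on the $a\times b$ matrices by

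$$T_{A,B}(Y)=\sum_j A_jYB_j .$$

It is self-adjoint for the inner product $\langle X,Y\rangle=\operatorname{tr}(Y^*X)$. In the basis of matrix units its matrix is $\sum_j\overline{B_j}\otimes A_j$, so its largest eigenvalue is $\lambda(A,B)$. The function $\lambda$ is continuous, and

$$\lambda(A,B)=\lambda(B,A),\qquad \lambda(A\oplus A',B)=\max\{\lambda(A,B),\lambda(A',B)\}. \tag{2}$$

These identities hold because $T_{B,A}(Y^*)=T_{A,B}(Y)^*$ and $T_{A\oplus A',B}=T_{A,B}\oplus T_{A',B}$.

Write $X=X_+-X_-$ for the decomposition of a Hermitian matrix into its positive and negative parts.

**Lemma 2.** *If $X=X^*$ and $T_{C,C}(X)=\lambda(C,C)X$, then the orthogonal projection onto the range of $X_+$ commutes with every $C_j$.*

*Proof.* Write $T=T_{C,C}$ and $\mu=\lambda(C,C)$. The matrices $TX_-$ and $X_+$ are positive semidefinite, so $\langle TX_-,X_+\rangle\ge0$. Hence

$$\langle TX_+,X_+\rangle\ \ge\ \langle TX,X_+\rangle=\mu\langle X,X_+\rangle=\mu\langle X_+,X_+\rangle .$$

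Since $\mu$ is the largest eigenvalue of the self-adjoint operator $T$, this forces $TX_+=\mu X_+$. If $X_+v=0$, then

$$\sum_j\|X_+^{1/2}C_jv\|^2=v^*(TX_+)v=\mu\, v^*X_+v=0 .$$

Thus $\ker X_+$ is invariant under each Hermitian matrix $C_j$. So is its orthogonal complement, the range of $X_+$. ∎

**Lemma 3.** *If $\lambda(A,A)=\lambda(A,B)=\lambda(B,B)$, then there is a matrix $Q\neq0$ with $A_jQ=QB_j$ for all $j$.*

*Proof.* Let $\mu$ be the common value and let $C=A\oplus B$. By (2), $\lambda(C,C)=\mu$. Choose $Y\ne0$ with $T_{A,B}(Y)=\mu Y$, and put

$$X=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$

Then $T_{C,C}(X)=\mu X$. By Lemma 2, the projection $P$ onto the range of $X_+$ commutes with every $A_j\oplus B_j$. Its upper right block $Q$ therefore satisfies $A_jQ=QB_j$.

If $Q=0$, then $P$ is block diagonal, so $\operatorname{tr}X_+=\operatorname{tr}(PX)=0$. This is impossible, because $X$ is a nonzero Hermitian matrix of trace zero. ∎

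## 3. The matrix norms determine every peaking summand

**Proposition 4.** *Let $\Gamma$ and $\Omega$ be families with $\Gamma\sim\Omega$. If $\Gamma_k$ peaks, then $\Gamma_k\cong\Omega_l$ for some $l$.*

*Proof.* Put $\Delta=\bigoplus_{i\ne k}\Gamma_i$. If $\Gamma$ has only one member, omit everything involving $\Delta$ or $D$ below.

Choose $h\in M_p(Z)$ as in (1). We may assume $h=h^*$, since replacing $h$ by $\left(\begin{smallmatrix}0&h\\h^*&0\end{smallmatrix}\right)$ changes none of the norms. Let $y_1,\dots,y_m$ be a basis of $M_p(Z)$ consisting of self-adjoint elements. For $\varepsilon\ge0$ put

$$(x_0,\dots,x_m)=(h,\varepsilon y_1,\dots,\varepsilon y_m),\qquad A_j=\Gamma_k(x_j),\quad D_j=\Delta(x_j),\quad B_j=\Omega(x_j).$$

At $\varepsilon=0$ we have $\lambda(A,A)=\|A_0\|^2$, $\lambda(A,D)\le\|A_0\|\|D_0\|$ and $\lambda(D,D)=\|D_0\|^2$. Since $\|D_0\|<\|A_0\|$, continuity lets us fix $\varepsilon>0$ with

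$$\max\{\lambda(A,D),\lambda(D,D)\}<\lambda(A,A). \tag{3}$$

We claim that for every tuple $E=(E_0,\dots,E_m)$,

$$\lambda(B,E)=\max\{\lambda(A,E),\lambda(D,E)\}. \tag{4}$$

Indeed, $w=\sum_j\overline{E_j}\otimes x_j$ is a self-adjoint matrix over $Z$, and the two sides of (4) are the largest eigenvalues of $\Omega(w)$ and $\Gamma(w)$. For large $t$ these equal $\|\Omega(w+t1)\|-t$ and $\|\Gamma(w+t1)\|-t$, which agree because $\Gamma\sim\Omega$.

Now take $E=A$, $E=D$ and $E=B$ in turn. By (3) and the symmetry of $\lambda$,

$$\begin{aligned}
\lambda(B,A)&=\max\{\lambda(A,A),\lambda(D,A)\}=\lambda(A,A),\\
\lambda(B,D)&=\max\{\lambda(A,D),\lambda(D,D)\}<\lambda(A,A),\\
\lambda(B,B)&=\max\{\lambda(A,B),\lambda(D,B)\}=\lambda(A,A).
\end{aligned}$$

Lemma 3 gives $Q\ne0$ with $A_jQ=QB_j$ for all $j$. The $x_j$ span $M_p(Z)$, so in particular

$$(1_p\otimes\Gamma_k(z))\,Q=Q\,(1_p\otimes\Omega(z))\qquad(z\in Z).$$

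Here $1_p\otimes\Gamma_k$ is a direct sum of copies of $\Gamma_k$, and $1_p\otimes\Omega$ is a direct sum of copies of the $\Omega_l$. Any nonzero block $R$ of $Q$ therefore satisfies $\Gamma_k(z)R=R\,\Omega_l(z)$ for some $l$ and all $z$. Taking adjoints shows that $RR^*$ commutes with $\Gamma_k(Z)$ and that $R^*R$ commutes with $\Omega_l(Z)$. By irreducibility both are scalars, so $R/\|R\|$ is unitary. ∎

## 4. Proof of Theorem 1

The members of an admissible family are pairwise unitarily inequivalent, by (1).

**Part (C).** Let $\phi:S_\Gamma\to S_\Omega$ be an isomorphism. The pencils $\Gamma$ and $\Omega$ are injective, so $\theta=\Omega^{-1}\circ\phi\circ\Gamma$ is a unital $*$-preserving linear bijection of $Z$. The family $\Omega\circ\theta$ is admissible, and $\Gamma\sim\Omega\circ\theta$.

By Proposition 4, every member of either family is unitarily equivalent to a member of the other. That member is unique, by pairwise inequivalence. This gives a bijection $\sigma$ with $\Gamma_k\cong\Omega_{\sigma(k)}\circ\theta$ for all $k$.

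Conversely, the unitaries of an equivalence combine into one unitary $U$ with $U\Gamma(z)U^*=\Omega(\theta(z))$ for all $z$. Then $US_\Gamma U^*=S_\Omega$, so the systems are isomorphic.

**Parts (A) and (B).** Recall that a finite-dimensional C\*-algebra is a direct sum of full matrix blocks, one for each equivalence class of irreducible representations. Its ideals are the sums of blocks.

Let $\Gamma$ be any family with pairwise inequivalent members. The $N$ coordinate maps of $C^*(S_\Gamma)\subseteq\bigoplus_kM_{n_k}$ are inequivalent irreducible representations. Hence $\dim C^*(S_\Gamma)\ge\sum_k n_k^2$, and

$$C^*(S_\Gamma)=M_{n_1}\oplus\dots\oplus M_{n_N}. \tag{5}$$

For $x\in M_p(Z)$, the norm of $\Gamma(x)$ modulo the $k$th block is $\max_{i\neq k}\|\Gamma_i(x)\|$. So the $k$th block is negligible exactly when $\Gamma_k$ does not peak. Every nonzero ideal contains a block, and an ideal contained in a negligible ideal is negligible. Therefore

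$$S_\Gamma\text{ is reduced}\iff\text{every }\Gamma_k\text{ peaks}. \tag{6}$$

If $\Gamma$ is admissible, then it is injective, so $\dim S_\Gamma=d$. Together with (5) and (6), this proves (A).

For (B), identify $C^*(S)$ with $\bigoplus_kM_{n_k}$. Extend the units of $Z$ and $S$ to self-adjoint bases. Matching these bases gives a unital $*$-preserving linear bijection $\Gamma:Z\to S$. Its coordinates $\Gamma_k$ are irreducible and pairwise inequivalent, because $S$ generates the whole direct sum. Since $S=S_\Gamma$ is reduced, (6) shows that $\Gamma$ is admissible. ∎

## 5. Further consequences

Let $S$ be any operator system with $C^*(S)=\bigoplus_kM_{n_k}$, reduced or not. As in the proof of (B), write $S=S_\Gamma$ for a family with pairwise inequivalent members.

### The boundary ideal and nonreduced systems

**Corollary 5.** *The sum $K$ of the blocks for which $\Gamma_k$ does not peak is the largest negligible ideal.*

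*Proof.* A negligible ideal contains no peaking block, so it lies in $K$.

Choose a minimal set $I$ of indices with $\bigoplus_{i\in I}\Gamma_i\sim\Gamma$. By minimality, each $\Gamma_k$ with $k\in I$ peaks within the subfamily $(\Gamma_i)_{i\in I}$. Suppose that such a $\Gamma_k$ does not peak in the whole family. Then

$$\bigoplus_{i\in I}\Gamma_i\ \sim\ \Gamma\ \sim\ \bigoplus_{l\ne k}\Gamma_l .$$

Proposition 4 gives $\Gamma_k\cong\Gamma_l$ for some $l\neq k$, a contradiction. Thus $K$ lies in the sum of the blocks outside $I$, which is negligible. ∎

This also proves the description of nonreduced systems sketched in [4, §6]. That description uses families $(\Gamma_1,\dots,\Gamma_N,\Omega_1,\dots,\Omega_M)$ such that:

- (a) $\|\Omega_r(x)\|\le\max_k\|\Gamma_k(x)\|$ for every $r$ and every matrix $x$ over $Z$;
- (b) each $\Gamma_k$ peaks within $(\Gamma_1,\dots,\Gamma_N)$;
- (c) no two of the $N+M$ members are related by $\sim$.

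By Proposition 4 for one-member families, (c) says exactly that the members are pairwise inequivalent. Hence such a family generates the full direct sum, by (5). The sum of the $\Omega$-blocks is negligible by (a), and no larger ideal is negligible by (b). It is therefore the boundary ideal. Conversely, Corollary 5 shows that every $S$ arises in this way, by listing its peaking members first.

### Peaking representations are boundary representations

The next result is the only place where we use Stinespring's theorem. In finite dimensions it says that a unital completely positive (UCP) map from a finite-dimensional C\*-algebra into $M_n$ has the form $V^*\rho(\cdot)V$. Here $V$ is an isometry and $\rho$ is a unital $*$-representation on a finite-dimensional space.

**Corollary 6.** *Suppose that $\Gamma_k$ peaks. Then the coordinate map $\pi_k:C^*(S)\to M_{n_k}$ is the only UCP extension of $\pi_k|_S$.*

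*Proof.* Let $\phi=V^*\rho(\cdot)V$ be a UCP extension. Take $x_j$, $A$ and $D$ as in the proof of Proposition 4, so that (3) holds. Put $C_j=\rho(\Gamma(x_j))$ and $W=1_p\otimes V$. Then $W^*C_jW=A_j$. Up to unitary equivalence, $C$ is a direct summand of a sum of copies of $A\oplus D$. So (2) and (3) give $\lambda(C,C)\le\lambda(A,A)$.

The top eigenspace of $T_{A,A}$ is closed under adjoints, so it contains a Hermitian $X$ with $X_+\ne0$. The $A_j$ span the irreducible set $M_p\otimes\Gamma_k(Z)$. By Lemma 2, $X_+$ has full range, so $X$ is positive definite. For $X'=WXW^*$ we have

$$\langle T_{C,C}X',X'\rangle=\langle T_{A,A}X,X\rangle=\lambda(A,A)\langle X',X'\rangle .$$

Thus $X'$ is a top eigenvector of $T_{C,C}$. By Lemma 2 again, its range $\mathbb C^p\otimes\operatorname{ran}V$ reduces every $C_j$. Hence $\operatorname{ran}V$ reduces $\rho(S)$, and so it reduces $\rho(C^*(S))$. It follows that $\phi$ is a $*$-homomorphism. It agrees with $\pi_k$ on $S$, so $\phi=\pi_k$. ∎

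For $N=1$, this says that a UCP map on $M_n$ fixing an irreducible operator system pointwise is the identity. Arveson observed in [4, Remark 2.4] that there appeared to be no direct route to this statement.
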